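# A short proof that a convex-concave set in $\mathbb{RP}^3$ contains a line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khovanskii and Novikov proved that every $L$-convex-concave subset of $\mathbb{RP}^3$, where $L$ is a line, contains a line. We give a short proof that uses only compactness, separation of convex sets and one induction. An independent appendix shows that the conjectured extension to all dimensions is false.

## 1. Introduction

A subset of a real projective space is *convex* if it misses some hyperplane and is convex in the complementary affine space. It is then convex in every affine chart that contains it.

Let $L\subset\mathbb{RP}^n$ be a projective subspace. Following [4, 5], a closed set $A\subset\mathbb{RP}^n$ is *$L$-convex-concave* if:

- (i) $A\cap L=\emptyset$;
- (ii) $A\cap N$ is convex for every subspace $N\supset L$ of dimension $\dim L+1$;
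- (iii) for every subspace $T\subset L$ of dimension $\dim L-1$, the image of $A$ under the projection from $T$ has an open convex complement in $\mathbb{RP}^n/T$.

**Theorem 1 (Khovanskii–Novikov [4]).** *If $L\subset\mathbb{RP}^3$ is a line, then every $L$-convex-concave set contains a projective line.*

**Previous work.** The theorem is a version of a conjecture of Arnold [1] on hypersurfaces with nondegenerate second fundamental form. Its affine analogue is false [6]. The only proof I know of is the original one, which occupies [4] and relies on the companion paper [5].

In that proof, Helly's theorem reduces the problem to five sections, and Browder's fixed point theorem gives a line through any four. The line closest to five sections determines five half-planes. Their generic configurations are described by 3840 signed permutations, which are reduced to six nontrivial types. These types are excluded one at a time, using further fixed point arguments and a cross-ratio inequality. Degenerate configurations require the duality theory of [5].

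**What is new.** Section 2 proves Theorem 1 in full, directly from (i)–(iii). It uses no result of [4] or [5]. It needs no Helly theorem, fixed point theorem, classification of configurations or $L$-duality.

We keep the idea from [4] of taking a closest line, but take the line closest to *all* sections. The new ingredient is the ratio in which this line divides the width of a thickened section. This ratio has a monotonicity property (Lemma 1). Minimizing it finds two neighbouring contact points, one of which can be deleted in an induction (Lemma 2). In the language of [4], the induction shows that only "trivial codes" occur.

Two further ingredients are classical. The set-valued map in Step 1 is an odd fan in the sense of Ioffe [3], who also described fans by their support functions. Step 2 is the usual optimality criterion of Chebyshev approximation [2]. We prove what we need of both.

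The appendix contains a second new result, a counterexample in $\mathbb{RP}^{63}$. It plays no part in the proof of Theorem 1.

## 2. Proof of Theorem 1

A function is *sublinear* if it is positively homogeneous and subadditive. For linearly independent $p,q\in\mathbb R^2$, a vector lies *between* $p$ and $q$ if it equals $sp+tq$ with $s,t>0$.

### Step 1. The support function

Write the points of $\mathbb{RP}^3$ as $[x:y]$ with $x,y\in\mathbb R^2$, so that $L=\{x=0\}$. Put $K(0)=\{0\}$ and
$$K(x)=\{y:[x:y]\in A\}\qquad(x\ne0).$$
By (i) and (ii), each $K(x)$ is compact and convex. Also $K(tx)=tK(x)$ for all real $t\neq0$. We claim that each $K(x)$ is nonempty, and that
$$h(x,\xi)=\max_{y\in K(x)}\xi\cdot y\qquad(x,\xi\in\mathbb R^2)$$
is sublinear in each variable.

Fix $\xi\neq0$. The map $\pi[x:y]=[x:\xi\cdot y]$ is the projection from a point of $L$. By (iii), the complement $C$ of $\pi(A)$ in $\mathbb{RP}^2$ is convex, so it misses some line $\ell$. Since $[0:1]\in C$, this line has the form $\ell=\{[x:a\cdot x]\}$ for some $a\in\mathbb R^2$. As $\ell\subset\pi(A)$, the interval $\xi\cdot K(x)$ contains $a\cdot x$. Hence $K(x)\ne\emptyset$, and
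$$f(x):=h(x,\xi)-a\cdot x\ge0.$$

The affine chart complementary to $\ell$ consists of the points $[x:a\cdot x+1]$, $x\in\mathbb R^2$. Such a point lies in $C$ exactly when $f(x)<1$, so $\{f<1\}$ is convex. If $s>f(x)$ and $t>f(x')$, this set contains $x/s$ and $x'/t$, and hence their convex combination $(x+x')/(s+t)$. Thus $f(x+x')<s+t$, and $f$ is subadditive. So $h$ is sublinear in $x$. Sublinearity in $\xi$ is clear.

From $K(-x)=-K(x)$ we get $h(-x,\xi)=h(x,-\xi)$. Since $A$ is compact and misses $L$, we have $|h(x,\xi)|\le c|x||\xi|$ for some constant $c$. Subadditivity then gives
$$|h(x,\xi)-h(x',\xi')|\le c|x-x'||\xi|+c|x'||\xi-\xi'|,$$
so $h$ is continuous.

It suffices to find a $2\times2$ matrix $M$ such that
$$\xi\cdot Mx\le h(x,\xi)\qquad\text{for all }x,\xi. \tag{1}$$
Indeed, (1) says that $Mx\in K(x)$ for all $x$, so the line $\{[x:Mx]\}$ lies in $A$.

### Step 2. The closest line

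The function
$$d(M)=\max_{|x|=|\xi|=1}\bigl(\xi\cdot Mx-h(x,\xi)\bigr)$$
is continuous and satisfies $d(M)\ge\|M\|-c$. It therefore attains its minimum $\varepsilon$ at some $M$. If $\varepsilon\le0$, then (1) holds. We assume $\varepsilon>0$ and derive a contradiction.

Put
$$g(x,\xi)=h(x,\xi)-\xi\cdot Mx+\varepsilon|x||\xi|.$$
This function is nonnegative and positively homogeneous in each variable, and $g(-x,\xi)=g(x,-\xi)$. Its last term makes it *strictly* subadditive:
$$g(x,\xi+\eta)<g(x,\xi)+g(x,\eta) \tag{2}$$
whenever $x,\xi,\eta\ne0$ and $\eta$ is not a positive multiple of $\xi$. The same holds in the first variable.

Let $Z$ be the zero set of $g$ on the torus $|x|=|\xi|=1$. It is nonempty and compact. We claim that $0$ lies in the convex hull of the matrices $\xi x^{\mathsf T}$ with $(x,\xi)\in Z$.

If not, separating $0$ from this compact convex set gives a matrix $N$ with $\xi\cdot Nx>0$ on $Z$. On the compact part of the torus where $\xi\cdot Nx\le0$, the function $g$ is bounded below by a positive constant. So for small $t>0$ we have $g(x,\xi)+t\,\xi\cdot Nx>0$ on the whole torus. This means $d(M-tN)<\varepsilon$, contrary to the choice of $M$.

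Hence there are $(x_1,\xi_1),\dots,(x_m,\xi_m)\in Z$, with $m\ge1$, and weights $\lambda_i>0$ such that
$$\sum_{i=1}^m\lambda_i\,(u\cdot x_i)(v\cdot\xi_i)=0\qquad\text{for all }u,v\in\mathbb R^2. \tag{3}$$
We shall find $u$ and $v$ that make every term positive.

### Step 3. A monotone ratio

Wherever the denominator is positive, define
$$\rho(x,\xi)=\frac{g(x,\xi)}{g(x,-\xi)}=\frac{g(x,\xi)}{g(-x,\xi)}.$$
It is unchanged when $x$ or $\xi$ is multiplied by a positive number. Geometrically, it is the ratio of the distances from $Mx$ to two parallel support lines of the $\varepsilon|x|$-neighbourhood of $K(x)$.

**Lemma 1.** *Let $(x,\xi)\in Z$.*

*(a) If $\eta\notin\mathbb R\xi$, then $\rho(x,\eta)$ is defined, and $\rho(x,\zeta)<\rho(x,\eta)$ for every $\zeta$ between $\eta$ and $\xi$.*

*(b) If $y\notin\mathbb Rx$, then $\rho(y,\xi)$ is defined, and $\rho(z,\xi)<\rho(y,\xi)$ for every $z$ between $y$ and $x$.*

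*Proof.* Let $t>0$. Since $g(x,t\xi)=0$, inequality (2) gives
$$0\le g(x,\eta+t\xi)<g(x,\eta).$$
In particular, $g(x,\cdot)$ is positive off the line $\mathbb R\xi$, so $\rho(x,\cdot)$ is defined there. Replacing $\eta$ by $-\eta-t\xi$ gives
$$g(x,-\eta)<g(x,-\eta-t\xi).$$
Thus passing from $\eta$ to $\eta+t\xi$ decreases the numerator of $\rho$ and increases its denominator. This proves (a). Exchanging the two variables proves (b). ∎

### Step 4. The induction

**Lemma 2.** *For any $(x_1,\xi_1),\dots,(x_m,\xi_m)\in Z$ there are $u,v\in\mathbb R^2$ such that $(u\cdot x_i)(v\cdot\xi_i)>0$ for all $i$.*

*Proof.* We use induction on $m$. For $m=1$ take $u=x_1$ and $v=\xi_1$. Let $m\ge2$. Replacing a pair $(x_i,\xi_i)$ by $(-x_i,-\xi_i)$ changes neither the hypothesis nor the conclusion.

By strict subadditivity and $g\ge0$, two points of $Z$ that agree in one coordinate are equal. So if $x_i=\pm x_j$ or $\xi_i=\pm\xi_j$ for some $i\ne j$, the two pairs agree up to sign, and we can drop one. Assume therefore that no two $x_i$ are parallel and no two $\xi_i$ are parallel.

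By Lemma 1, the finitely many numbers
$$\rho(\pm x_i,\pm\xi_j),\qquad i\ne j,$$
are all defined. After renumbering the pairs and changing their signs, we may assume that the smallest is $\rho(x_1,\xi_2)$. Then:

- No $\pm\xi_k$ lies between $\xi_1$ and $\xi_2$. Otherwise Lemma 1(a) at $(x_1,\xi_1)$ would give $\rho(x_1,\pm\xi_k)<\rho(x_1,\xi_2)$.
- No $\pm x_k$ lies between $x_1$ and $x_2$. Otherwise Lemma 1(b) at $(x_2,\xi_2)$ would give $\rho(\pm x_k,\xi_2)<\rho(x_1,\xi_2)$.

By induction, choose $u,v$ that work for the pairs $2,\dots,m$. Changing both signs if necessary, assume $u\cdot x_2>0$ and $v\cdot\xi_2>0$.

If $u\cdot x_1\le0$, the line $u^\perp$ meets the segment $[x_1,x_2]$ at a point $p\ne x_2$. Slide $p$ along the segment to $x_1$ and slightly beyond, turning $u$ continuously so that $u\perp p$. By the second observation above, $p$ is never parallel to any of $x_2,\dots,x_m$. So the signs of $u\cdot x_2,\dots,u\cdot x_m$ do not change. At the end, $x_1$ and $x_2$ lie on the same side of $u^\perp$, so $u\cdot x_1>0$.

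In the same way, the first observation lets us arrange $v\cdot\xi_1>0$ without changing the signs of $v\cdot\xi_2,\dots,v\cdot\xi_m$. Now $u,v$ work for all $m$ pairs. ∎

Lemma 2 contradicts (3). Hence $\varepsilon\le0$, and Theorem 1 is proved. ∎

## Appendix. The theorem does not extend to all dimensions

Step 4 uses that both $x$ and $\xi$ lie in a plane. Some restriction on the dimensions is necessary.

Khovanskii and Novikov conjectured that every $L$-convex-concave set in $\mathbb{RP}^n$ contains a projective subspace of dimension $n-1-\dim L$ [4, 5]. Arnold's conjecture, as stated in [4], asserts in particular the following. If a domain in $\mathbb{RP}^{2k+1}$ is bounded by a connected smooth hypersurface whose second fundamental form has signature $(k,k)$ everywhere, then it contains a $k$-dimensional projective subspace. Both statements fail.

**Theorem 2.** *For a $31$-dimensional subspace $L\subset\mathbb{RP}^{63}$, there is an $L$-convex-concave set that contains no $31$-dimensional projective subspace. Its boundary is a connected smooth hypersurface whose second fundamental form has signature $(31,31)$ everywhere.*

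*Proof.* Index the coordinates of $\mathbb R^{32}$ by $\mathbb F_2^5$. In this proof, subscripts on $x,\xi,\eta,c$ denote coordinates. Let $H=\bigl(32^{-1/2}(-1)^{j\cdot k}\bigr)_{j,k}$ be the Walsh–Hadamard matrix, which is symmetric and orthogonal. Let $e_k$ be the standard basis and put $f_k=He_k$. Call the vectors $\pm e_k,\pm f_k$ *special*.

**A family of seminorms.** Let $S$ be the span of all the matrices $e_ke_k^{\mathsf T}$ and $f_kf_k^{\mathsf T}$. Let $w(x,\xi)$ be the Euclidean distance from $\xi x^{\mathsf T}$ to $S$. We claim that the quadratic form $w(x,\cdot)^2$ is positive definite for every non-special unit vector $x$.

Suppose $\xi x^{\mathsf T}\in S$ with $|x|=|\xi|=1$. Matrices in $S$ are symmetric, and their off-diagonal $(i,j)$ entries depend only on $i+j$. So $\xi=\pm x$, and
$$x_ix_j=x_{i+k}x_{j+k}\qquad\text{for all } i\ne j \text{ and all } k.$$
If $x$ has only one nonzero coordinate, it is special. Otherwise this identity shows that all its coordinates are nonzero. For fixed $k$, any two of the 32 numbers $x_{i+k}/x_i$ then have product $1$, so they all equal one sign $\chi(k)$. Thus $\chi$ is a character of $\mathbb F_2^5$, and $x=\pm f_l$ for some $l$. This proves the claim.

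**The support function.** Put $P(x)=x-|x|^{-2}(x_j^3)_j$, with $P(0)=0$. Then $P(e_k)=0$ and $P(f_k)=\frac{31}{32}f_k$. For $R>0$ define
$$q(x,\xi)=P(x)\cdot P(\xi)-P(Hx)\cdot P(H\xi),$$
$$W=\sqrt{R^2w^2+\tfrac1{64}|x|^2|\xi|^2},\qquad h=q+\tfrac34|x||\xi|+W.$$
The function $h$ is continuous, positively homogeneous in each variable, and smooth where $x,\xi\neq0$. It satisfies $h(x,\xi)=h(\xi,x)=h(-x,-\xi)$, and
$$h(e_k,e_k)=h(f_k,-f_k)=\tfrac78-\left(\tfrac{31}{32}\right)^2<0. \tag{4}$$

For unit vectors $x,\xi,\eta$ with $\xi\perp\eta$, write $F''$ for the second derivative of $F(x,\xi+t\eta)$ at $t=0$. We show that if $R$ is large, then $h''>0$ for all such triples.

If $x=\pm f_k$, then $q(x,\xi)=c\cdot P(\xi)$ for a vector $c$ with all $|c_j|\le32^{-1/2}$. Put $z_j=\xi_j+\sqrt{-1}\,\eta_j$. Since $\xi,\eta$ are orthonormal, $|z_j|\le1$ and $\sum_j|z_j|^2=2$. Hence
$$|q''|=\Bigl|\sum_jc_j(2\xi_j^3-6\xi_j\eta_j^2)\Bigr|=2\Bigl|\sum_jc_j\operatorname{Re}z_j^3\Bigr|\le\frac4{\sqrt{32}}<\frac34.$$
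The same bound holds for $x=\pm e_k$, because $q(Hx,H\xi)=-q(x,\xi)$.

Now $h''=q''+\frac34+W''$, and $W''\ge0$ because $W(x,\cdot)$ is a norm. So we need only consider the compact set of triples where $q''+\frac34\le0$. There $x$ is not special, so $w>0$ and $w''>0$. On this set $W''/R\to w''$ uniformly as $R\to\infty$. Hence $h''>0$ everywhere for large $R$.

Fix such an $R$. By homogeneity, the Hessian $h_{\xi\xi}$ has $\xi$ in its kernel, and we have shown that it is positive definite on $\xi^\perp$. So $h(x,\cdot)$ is convex on every line missing the origin, and by continuity on every line. By symmetry, $h$ is sublinear in each variable.

**The set.** Put $L=\{x=0\}$ and
$$A=\{[x:y]\in\mathbb{RP}^{63}:\ \xi\cdot y\le h(x,\xi)\text{ for all }\xi\}.$$
This closed set misses $L$, and its sections are the convex sets with support functions $h(x,\cdot)$. The complement of its image under $[x:y]\mapsto[x:\xi\cdot y]$ is the projectivization of $\{(x,s):s>h(x,\xi)\}$. This is an open convex cone not containing $0$, so (iii) holds. Thus $A$ is $L$-convex-concave.

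A $31$-dimensional subspace of $A$ would miss $L$, so it would have the form $\{[x:Mx]\}$ with $\xi\cdot Mx\le h(x,\xi)$. Then (4) gives the contradiction
$$\operatorname{tr}M=\sum_ke_k\cdot Me_k<0<\sum_kf_k\cdot Mf_k=\operatorname{tr}M.$$

**The boundary.** Suppose a support function is smooth off $0$, with Hessian positive definite on $\xi^\perp$ at each $\xi\ne0$. Then its gradient maps the unit sphere diffeomorphically onto the boundary of the corresponding convex body [7, §2.5]. Hence $p=(x,h_\xi)$ induces an embedding of the connected manifold $(S^{31}\times S^{31})/\pm$ with image $\partial A$.

By Euler's identity, the covector $\nu=(-h_x,\xi)$ annihilates $p$ and $dp$. The second fundamental form is therefore a nonzero multiple of
$$\nu\cdot d^2p=-d\nu\cdot dp=h_{xx}(dx,dx)-h_{\xi\xi}(d\xi,d\xi).$$
On $x^\perp\oplus\xi^\perp$ this form has signature $(31,31)$. ∎

Neither theorem decides Arnold's conjecture for general surfaces in $\mathbb{RP}^3$.
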